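\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Ha}{H^*_{\rm a}}
\newcommand{\He}{H^*_{\rm e}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Sharp thresholds and the performance of ERM in shuffled regression with many responses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Empirical Risk Minimization in the model $Y=\Pi XB+\sigma W$, where $X$ and $W$ are standard gaussian matrices, and both the $N\times N$ permutation matrix $\Pi$ and the $d\times m$ matrix $B$ are unknown. Assume only that $d+m=o(N)$, and put $H=\log\det(\Id+B^TB/\sigma^2)$ and $K=dm/N$.

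We show that ERM recovers $\Pi$ exactly once $H^2/(H+K)$ exceeds $4\log N$, and recovers all but $o(N)$ of its rows once $H-K\log(1+H/K)$ exceeds $2\log N$. Both thresholds are minimax, including the constants. This proves a conjecture of Lufkin, Wu and Xu, and shows that not knowing $B$ starts to affect the thresholds precisely when $dm$ is of order $N\log N$. As examples, we consider matrices with equal singular values and the matching of two point clouds from their Gram matrices.
\end{abstract}

\section{Introduction}

When covariates and responses come from different sources, the correspondence between them may be lost. The resulting problem, known as shuffled regression or unlabeled sensing, appears in record linkage, de-anonymization and the registration of point clouds (see \cite{UHV,HSS,PWC} and the references therein).

In the version considered here, one observes row vectors $x_1,\dots,x_N\in\R^d$ and
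\begin{equation}\label{eq:model}
y_i=x_{\pi_0(i)}B+\sigma w_i\in\R^m,\qquad 1\le i\le N.
\end{equation}
The $x_i$ and $w_i$ are independent standard gaussian vectors. The permutation $\pi_0$, the matrix $B\in\R^{d\times m}$ and $\sigma>0$ are unknown. The quality of an estimate $\hat\pi$ is measured by
$$
\dist(\hat\pi,\pi_0)=|\{i:\hat\pi(i)\ne\pi_0(i)\}|.
$$
Recovery is \emph{exact} if this distance is $0$, and \emph{almost exact} if it is $o(N)$. All statements refer to $N\to\infty$. The parameters $d,m,B,\sigma$ may depend on $N$ in any way, subject to
\begin{equation}\label{eq:standing}
d+m=o(N).
\end{equation}

Let $X,Y,W$ be the matrices with rows $x_i,y_i,w_i$, let $X_\pi$ have rows $x_{\pi(i)}$, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The procedure we analyze is empirical risk minimization (ERM) for the squared loss:
$$
(\hat\pi,\hat B)\in{\rm argmin}_{\pi,B'}\ \|Y-X_\pi B'\|_2^2.
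$$
It has no tuning parameters.

For a single response, Pananjady, Wainwright and Courtade \cite{PWC} showed that exact recovery requires a signal-to-noise ratio that is polynomial in $N$. Lufkin, Wu and Xu \cite{LWX} found the exponents: when $d=o(N)$, the thresholds for exact and almost exact recovery are $N^4$ and $N^2$. They conjectured that with $m$ responses these become $N^{4/m}$ and $N^{2/m}$, as long as $m$ is not too large, and they left the analysis of ERM in that case open.

When $B$ is known, \eqref{eq:model} is a linear assignment problem, and the conjectured exponents come from results on that problem \cite{DCK,KNW,WWXY}. For an unknown $B$, Zhang, Slawski and Li \cite{ZSL} identified $\det(\Id+B^TB/\sigma^2)$ as the relevant quantity, and gave necessary conditions and sufficient conditions that do not match. The different question of detecting a hidden linear dependence is studied in \cite{GWX}.

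It turns out that two numbers govern the problem. The first is twice the information that a matched pair carries. The second is the number of unknown coefficients per observation.

\begin{Definition}
Set
$$
H=H(B)=\log\det(\Id+B^TB/\sigma^2),\qquad K=\frac{dm}{N},
$$
and for $h\ge0$ put
$$
\Phi(h)=h-K\log\Big(1+\frac hK\Big),\qquad \Psi(h)=\frac{h^2}{h+K}.
$$
Let $\Ha$ and $\He$ be the solutions of $\Phi(\Ha)=2\log N$ and $\Psi(\He)=4\log N$. In particular,
$$
\He=2\log N+2\sqrt{\log^2N+K\log N}.
$$
\end{Definition}

Our first result deals with almost exact recovery.

\vskip0.4cm
\noindent{\bf Theorem A.} Fix $\eps,\eta>0$ and assume \eqref{eq:standing}. If $H(B)\ge(1+\eps)\Ha$, then with probability $1-o(1)$, ERM satisfies
$$
\dist(\hat\pi,\pi_0)<\eta N.
$$
\vskip0.2cm

There is no assumption on the rank or the condition number of $B$, and $m$ may be larger than $d$. The same is true of the second result.

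\vskip0.4cm
\noindent{\bf Theorem B.} Fix $\eps>0$ and assume \eqref{eq:standing}. If $H(B)\ge(1+\eps)\He$, then with probability $1-o(1)$, ERM satisfies $\hat\pi=\pi_0$.
\vskip0.4cm

Neither threshold can be lowered by any procedure. This is Theorem~C, which is formulated and proved in Section~\ref{sec:minimax}.

The three theorems describe the following picture. If $dm=o(N\log N)$, then $\Ha=(2+o(1))\log N$ and $\He=(4+o(1))\log N$. For every $B$, ERM then has the thresholds of an oracle that knows $B$, which proves the conjecture of \cite{LWX}. If $dm$ is of order $N\log N$, both thresholds grow by a constant factor. If $dm$ is larger still, they merge at $(2+o(1))\sqrt{K\log N}$.

In outline, the method parallels the analysis of ERM in phase recovery by Lecu\'e and Mendelson \cite{LM}. There, a candidate is excluded by showing that its excess empirical risk is positive. The quadratic part of that risk is bounded from below by a small-ball estimate rather than by concentration, and is then compared with the terms that involve the noise. To see the analogy, assume that $\pi_0$ is the identity, and let $P_\pi$ and $P$ be the orthogonal projections onto the ranges of $X_\pi$ and $X$. The excess risk of $\pi$ is
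\begin{align}
\cL(\pi)&=\|P_\pi^\perp Y\|_2^2-\|P^\perp Y\|_2^2\label{eq:excess}\\
&=\|P_\pi^\perp XB\|_2^2+2\sigma\inr{P_\pi^\perp XB,W}+\sigma^2\big(\|PW\|_2^2-\|P_\pi W\|_2^2\big),\nonumber
\end{align}
and $\cL(\hat\pi)\le0$. When $B$ has a few large singular values, the quadratic term is far from concentrated at the probability level $1/N!$, but its lower tail can still be controlled.

A second device of \cite{LM} is to split a vector into a short peaky part and a regular part. Our proof has a similar split of the singular values of $B$. The large ones are few, so optimizing over the corresponding coefficients costs almost nothing, and they are handled by a small-ball estimate. The small ones may be numerous, and they are responsible for the term $K$. The main point is that the two parts can be made to share one union bound over permutations, which is what preserves the constants.

Several ingredients are borrowed. The small-ball estimate is proved by the method of mixtures \cite{dlP,APS}, and small-ball arguments for adapted regressors appear in \cite{SMTJR}. Treating near and far permutations separately, and using the Laplace transform of $\|(X-X_\pi)B\|_2^2$, follows \cite{LWX,WWXY}.

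We do not treat $d$ or $m$ proportional to $N$, the thresholds are located only up to a factor $1+o(1)$ in $H$, and no claim is made about computational efficiency. The article ends with two examples, in Section~\ref{sec:examples}.

\section{Preliminaries}

Absolute constants are denoted by $C$, and their value may vary between occurrences. Terms written as $o(\cdot)$ may depend on parameters that are held fixed, but are uniform over permutations and subsets of $\{1,\dots,N\}$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. If $Z$ has $N$ rows, $Z_S$ consists of the rows in $S$, and $X_{\pi,S}=(X_\pi)_S$. The columns of $X,Y,W$ are $x^j,y^j,w^j$.

One may assume that $\sigma=1$. By relabelling and rotation invariance, in the proofs of Theorems~A and~B one may also assume that $\pi_0$ is the identity and that $B$ is diagonal. Thus
$$
y^j=\sqrt{s_j}\,x^j+w^j,\qquad H=\sum_{j=1}^m\log(1+s_j),
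$$
with $s_j=0$ for $j>d$. The contribution of the $j$-th column to \eqref{eq:excess} is denoted by $\cL_j(\pi)$.

For a permutation $\pi$, let $M=\{i:\pi(i)\neq i\}$ and set
$$
k=|M|,\qquad t=k/N,\qquad \varphi=1-t.
$$
Put $U=X(X^TX)^{-1/2}$, let $U_\pi$ be $U$ with its rows permuted by $\pi$, and set $\Gamma_M=U_M^TU_M$. Then $P=UU^T$, $P_\pi=U_\pi U_\pi^T$ and $0\preceq\Gamma_M\preceq\Id$. Since $\pi$ maps $M$ onto itself, $U_{\pi,M}^TU_{\pi,M}=\Gamma_M$.

\subsection{Gaussian estimates}

We use three standard facts. First, the singular values of an $a\times b$ standard gaussian matrix are at most $\sqrt a+\sqrt b+\tau$, and if $a\ge b$ they are at least $\sqrt a-\sqrt b-\tau$, each with probability at least $1-e^{-\tau^2/2}$ \cite{DS}.

Second, if $g$ is a standard gaussian vector and $A\succeq0$, then with probability at least $1-2e^{-\tau}$,
\begin{equation}\label{eq:chi}
|\inr{g,Ag}-\tr A|\le2\|A\|_2\sqrt\tau+2\|A\|\tau
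\end{equation}
(see \cite{LaM}). With $\tau=N$, this holds simultaneously for $2^N$ quadratic forms, with probability $1-o(1)$. In the same way, $2^N$ (respectively, $N!$) centred gaussian variables are all bounded by $2\sqrt N$ (respectively, $2\sqrt{N\log N}$) times their standard deviations.

Third, if $g\sim N(\xi,\Gamma)$, $A$ is symmetric and $\Gamma^{1/2}A\Gamma^{1/2}\prec\Id$, then
\begin{equation}\label{eq:laplace}
\E e^{\inr{g,Ag}/2}=\det(\Id-\Gamma A)^{-1/2}\exp\Big(\tfrac12\inr{\xi,A(\Id-\Gamma A)^{-1}\xi}\Big).
\end{equation}

By the first two facts and \eqref{eq:standing}, with probability $1-o(1)$,
\begin{equation}\label{eq:omega0}
\|N^{-1}X^TX-\Id\|=o(1)\quad\mbox{and}\quad |y^j|^2\le2N(1+s_j)\ \mbox{ for every } j.
\end{equation}
All the events considered below are intersected with this one.

\begin{Lemma}\label{lem:traceless}
Let ${\cal T}$ be a finite set of $N\times N$ matrices of trace zero and norm at most $2$, and let $A$ be a fixed matrix with $d$ rows. With probability at least $1-|{\cal T}|e^{-\tau^2/2}-o(1)$, for every $T\in{\cal T}$,
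$$
\|U^TTXA\|_2\le C\big(\sqrt d\,\|A\|_2+\tau\|A\|\big).
$$
\end{Lemma}

\proof
Set $f(X)=\|X^TTXA\|_2$. Since $\tr T=0$,
$$
\E f^2=(d\|T\|_2^2+\tr T^2)\|A\|_2^2\le8Nd\|A\|_2^2.
$$
Hence, for large $N$, the set ${\cal A}=\{\|X\|\le2\sqrt N,\ f\le6\sqrt{Nd}\|A\|_2\}$ has measure at least $1/2$. By the gaussian isoperimetric inequality \cite{Led}, with probability at least $1-e^{-\tau^2/2}$ there is $X'\in{\cal A}$ with $\|X-X'\|_2\le\tau$. If also $\|X\|\le2\sqrt N$, then $f(X)\le f(X')+8\sqrt N\|A\|\tau$. It remains to take the union bound and to note that $\|(X^TX)^{-1/2}\|\le2/\sqrt N$ by \eqref{eq:omega0}.
\endproof

Apply the lemma to the permutation matrices and to the coordinate projections, after subtracting from each the multiple of $\Id$ that makes its trace zero. Since $X=UU^TX$, one has the following.

\begin{Corollary}\label{cor:design}
For a fixed $A$, with probability $1-o(1)$, for every $\pi$ and every $M$,
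\begin{align}
\|U_\pi^TXA-\varphi U^TXA\|_2&\le C\big(\sqrt d\|A\|_2+\sqrt{N\log N}\|A\|\big),\label{eq:perm}\\
\|(\Gamma_M-t\,\Id)U^TXA\|_2&\le C\big(\sqrt d\|A\|_2+\sqrt N\|A\|\big).\label{eq:subset}
\end{align}
In particular, taking $A=\Id$,
\begin{equation}\label{eq:gamma}
\|\Gamma_M-t\,\Id\|_2\le C(1+d/\sqrt N).
\end{equation}
\end{Corollary}

\subsection{Elementary inequalities}

Since $\Phi(h)=\int_0^hz(z+K)^{-1}dz$,
\begin{equation}\label{eq:phipsi}
\Psi/2\le\Phi\le\Psi,\qquad a\Phi(h)\le\Phi(ah)\le a^2\Phi(h)\quad\mbox{for } a\ge1,
\end{equation}
and $\Psi$ satisfies the same scaling inequalities. In particular, $\Ha\le\He$.

Set $\psi(\lambda)=-\log(1-\lambda)-\lambda$, which is convex and vanishes at $0$. The concave function $\lambda\mapsto\lambda h-K\psi(\lambda)$ attains its maximum $\Phi(h)$ at $h/(h+K)$. Therefore,
\begin{equation}\label{eq:legendre}
\lambda h-K\psi(\lambda)\ge a\Phi(h)\qquad\mbox{if }\lambda=\frac{ah}{h+K},\ \ 0\le a\le1.
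\end{equation}

We will often use that $\log(1+as)\ge a\log(1+s)$ for $0\le a\le1$, and that the reverse inequality holds for $a\ge1$. A refinement is also needed.

\begin{Lemma}\label{lem:calculus}
If $0\le\theta\le\lambda\le1$ and $s\ge0$, then
$$
\log(1+\lambda s)+\frac{(1-\lambda)\theta s}{1+\theta s}\ge\big(\lambda+(1-\lambda)\theta\big)\log(1+s).
$$
\end{Lemma}

\proof
Both sides vanish at $s=0$. The derivative of their difference, multiplied by $1+s$, is
$$
\frac{\lambda(1-\lambda)s}{1+\lambda s}+(1-\lambda)\theta\Big(\frac{1+s}{(1+\theta s)^2}-1\Big)
\ge(1-\lambda)\Big(\frac{\lambda s}{1+\lambda s}-\frac{\theta^2s}{1+\theta s}\Big)\ge0.
$$
\endproof

\section{Proof of Theorem A}\label{sec:A}

We will show that, with probability $1-o(1)$, $\cL(\pi)>0$ for every $\pi$ with $t\ge\eta$.

By \eqref{eq:phipsi}, $\Phi(H)\ge2(1+\eps)\log N$. Put
$$
\eps_1=\frac{\eps}{2(1+\eps)},\qquad\lambda=(1-\eps_1)\frac{H}{H+K},
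$$
and observe that
\begin{equation}\label{eq:sizes}
1-\lambda\ge\eps_1,\quad \log N\le\lambda H\le2\Phi(H),\quad \lambda K\le(1-\lambda)H,\quad \sqrt K\le\frac{H}{\sqrt{\log N}}.
\end{equation}
For a given $\pi$, set
$$
\theta=\frac{\lambda\varphi}{1-\lambda t}\le\lambda,\qquad \lambda_t=\lambda+(1-\lambda)\theta\le2\lambda.
$$
Fix $0<\delta\le\min\{\eta,1/2\}$, to be chosen at the end. Let $J_1=\{j:s_j>\delta\}$ and $J_0=\{j:s_j\le\delta\}$, and let $H_1$ and $H_0$ be the corresponding parts of $H$. Note that $r=|J_1|\le H/\log(1+\delta)$.

\subsection{Large singular values}

Call $S\subset M$ \emph{acyclic} if it contains no complete cycle of $\pi$. Let $S''$ consist of the smallest element of each non-trivial cycle, and set $S'=M\setminus S''$. Both sets are acyclic. The use of an acyclic set is that its responses can be revealed one at a time, each independent of the regressor assigned to it.

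For $j\in J_1$ set
$$
u_j=\lambda s_j,\qquad v_j=\frac{1+s_j}{1+u_j},\qquad\omega_j=1-\lambda v_j=\frac{1-\lambda}{1+u_j},
$$
and put $L=\sum_{j\in J_1}\log(1+u_j)$. For $\beta\in\R^d$, let $q_{j,\beta}(y|x)$ be the ratio between the densities of $N(\lambda v_j\,x\beta,v_j)$ and $N(0,1+s_j)$ at $y$. Expanding the squares,
\begin{align}
\ell_{S,j}(\beta)&:=2\sum_{i\in S}\log q_{j,\beta}(y_i^j|x_{\pi(i)})\nonumber\\
&=|S|\log(1+u_j)+\frac{\lambda|y^j_S|^2}{1+s_j}-\lambda|y^j_S-X_{\pi,S}\beta|^2+\lambda\omega_j|X_{\pi,S}\beta|^2.\label{eq:ell}
\end{align}
Let $\gamma_j=N(0,\alpha_j\Id)$, where $\alpha_j=u_j/(\lambda^2v_j\sqrt{Nd})$, and define
$$
Z(\pi,S)=\prod_{j\in J_1}\int e^{\ell_{S,j}(\beta)/2}\,d\gamma_j(\beta).
$$
This variable depends on $\pi$ only through its restriction to $S$. Finally, let $\hat\beta_j$ be the minimizer of $|y^j-X_\pi\beta|$.

\begin{Lemma}\label{lem:smallball}
If $S$ is acyclic, then $\E Z(\pi,S)=1$. Moreover, on the event \eqref{eq:omega0}, for every $\pi$ and $S$,
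$$
\sum_{j\in J_1}\ell_{S,j}(\hat\beta_j)\le2\log Z(\pi,S)+o(NL).
$$
\end{Lemma}

In view of \eqref{eq:ell} and Markov's inequality, this is a small-ball estimate for the residuals on $S$.

\vskip0.2cm
\proof
Fix $(\beta_j)_{j\in J_1}$. A nonempty acyclic set contains an index $i\notin\pi(S)$. In the product $\prod_j\exp(\ell_{S,j}(\beta_j)/2)$, the pair $(x_i,w_i)$ appears only through $(y_i^j)_{j\in J_1}$, and these are independent $N(0,1+s_j)$ variables. Integrating them out replaces $S$ by the acyclic set $S\setminus\{i\}$. The first claim follows by induction and Fubini's theorem.

The quadratic part of $\ell_{S,j}$ is $-\lambda^2v_j|X_{\pi,S}\beta|^2$, and therefore
$$
2\log\int e^{\ell_{S,j}/2}d\gamma_j=\max_\beta\Big(\ell_{S,j}(\beta)-\frac{|\beta|^2}{\alpha_j}\Big)-\log\det\big(\Id+\alpha_j\lambda^2v_jX_{\pi,S}^TX_{\pi,S}\big).
$$
Since $\|X\|^2\le2N$, the last logarithm is at most
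$$
d\log\big(1+2u_j\sqrt{N/d}\big)\le2\sqrt{Nd}\,\log(1+u_j).
$$
Also, $|\hat\beta_j|^2\le4(1+s_j)$ by \eqref{eq:omega0}, and $\lambda(1+s_j)\le(1+1/\delta)u_j$. Thus
$$
\frac{|\hat\beta_j|^2}{\alpha_j}\le4\sqrt{Nd}\,\frac{\lambda^2(1+s_j)^2}{u_j(1+u_j)}\le4(1+1/\delta)^2\sqrt{Nd}\,\log(1+u_j).
$$
Summing over $j$ and using $d=o(N)$ gives the second claim.
\endproof

\begin{Theorem}\label{thm:large}
With probability $1-o(1)$, for every $\pi$ with $t\ge\eta$,
$$
\lambda\sum_{j\in J_1}\cL_j(\pi)\ge k\lambda_tH_1-2\log\big(Z(\pi,S')Z(\pi,S'')\big)-(2\delta+o(1))N\lambda H.
$$
\end{Theorem}

\proof
Note that $\cL_j(\pi)\ge|y^j-X_\pi\hat\beta_j|^2-|w^j|^2$. Applying \eqref{eq:ell} to $S'$ and to $S''$,
\begin{equation}\label{eq:split}
\lambda\cL_j(\pi)\ge k\log(1+u_j)-\ell_{S',j}(\hat\beta_j)-\ell_{S'',j}(\hat\beta_j)+\lambda({\rm I})_j+\lambda({\rm II})_j,
\end{equation}
where
\begin{align*}
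({\rm I})_j&=(1+s_j)^{-1}|y_M^j|^2-|w_M^j|^2,\\
({\rm II})_j&=\omega_j|X_M\hat\beta_j|^2+|y^j_{M^c}-X_{M^c}\hat\beta_j|^2-|w^j_{M^c}|^2.
\end{align*}
The sum of the terms $({\rm I})_j$ is a difference of two $\chi^2$ variables with $kr$ degrees of freedom. By \eqref{eq:chi}, for every $M$ its absolute value is at most $CN(\sqrt r+1)=o(NH)$.

Turning to $({\rm II})_j$, let $\tilde w^j$ be the projection of $w^j_{M^c}$ onto the range of $X_{M^c}$, and set $z=X_{M^c}(\hat\beta_j-Be_j)$. Then
$$
|y^j_{M^c}-X_{M^c}\hat\beta_j|^2-|w^j_{M^c}|^2=|z|^2-2\inr{z,\tilde w^j}\ge(1-\delta)|z|^2-\delta^{-1}|\tilde w^j|^2.
$$
By \eqref{eq:chi}, applied conditionally on $X$, $\sum_{j\in J_1}|\tilde w^j|^2\le C(dr+N)=o(NH)$ for every $M$. Diagonalizing $\Gamma_M$,
$$
Q_j:=\min_\beta\big(\omega_j|X_M\beta|^2+|X_{M^c}(\beta-Be_j)|^2\big)=s_j\inr{U^Tx^j,f_j(\Gamma_M)U^Tx^j},
$$
where, for $0\le c\le1$,
$$
f_j(c)=\min_{a\in\R}\big(\omega_jca^2+(1-c)(a-1)^2\big)=\frac{\omega_jc(1-c)}{1-c+\omega_jc}.
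$$
Together with \eqref{eq:split} and Lemma~\ref{lem:smallball}, this shows that
\begin{align}
&\lambda\sum_{j\in J_1}\cL_j(\pi)+2\log\big(Z(\pi,S')Z(\pi,S'')\big)\nonumber\\
&\qquad\ge kL+(1-\delta)\lambda\sum_{j\in J_1}Q_j-o(NL)-o(N\lambda H).\label{eq:large-mid}
\end{align}
Since $k\ge\eta N$, any term that is $o(NL)$ is eventually smaller than $\delta kL$.

Assume first that $\varphi<\delta$. Then $\lambda_t-\lambda\le\lambda\varphi\le\delta\lambda$, and the claim follows from \eqref{eq:large-mid} because $Q_j\ge0$ and $L\ge\lambda H_1$.

Otherwise, $\min\{t,\varphi\}\ge\delta$. With $\rho=|c-t|/\delta$, one has $c\ge(1-\rho)t$ and $1-c\ge(1-\rho)\varphi$. The description of $f_j$ as a minimum then gives $f_j(c)\ge(1-\rho)f_j(t)$. Also, by direct substitution,
$$
\lambda s_jf_j(t)=tG_j,\qquad\mbox{where}\quad G_j=\frac{(1-\lambda)\theta s_j}{1+\theta s_j}\le\frac{u_j}{1+u_j}.
$$
Hence,
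$$
\lambda Q_j\ge tG_j\Big(|x^j|^2-\delta^{-1}|x^j|\cdot|(\Gamma_M-t\,\Id)U^Tx^j|\Big).
$$
Use \eqref{eq:subset} for the diagonal matrix $A$ whose entries are $(u_j/(1+u_j))^{1/2}$ for $j\in J_1$ and $0$ elsewhere. Since $\|A\|\le1$ and $\|A\|_2^2\le L$, the Cauchy--Schwarz inequality yields
$$
\sum_{j\in J_1}G_j|x^j|\cdot|(\Gamma_M-t\,\Id)U^Tx^j|\le C\sqrt{NL}\big(\sqrt{dL}+\sqrt N\big).
$$
This is $o(NL)+o(N\lambda H)$, because $\sqrt L\le(L+\lambda H)/\sqrt{\lambda H}$ and $\lambda H\to\infty$. As $|x^j|^2=(1+o(1))N$, the right-hand side of \eqref{eq:large-mid} is at least
$$
(1-\delta)k\sum_{j\in J_1}\big(\log(1+u_j)+G_j\big)-o(N\lambda H).
$$
By Lemma~\ref{lem:calculus} the sum is at least $\lambda_tH_1$, and the claim follows because $\lambda_t\le2\lambda$.
\endproof

\subsection{Small singular values}

Let $Y^0,W^0,B^0$ consist of the columns in $J_0$. Put $m_0=|J_0|$ and $\xi=U^TXB^0$. Since $H_0\le\|B^0\|_2^2\le2H$ and $\|B^0\|^2\le\delta$,
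\begin{equation}\label{eq:xi}
(1-o(1))NH_0\le\|\xi\|_2^2\le3NH.
\end{equation}
Set $V_\pi=\|\varphi\xi+U_\pi^TW^0\|_2^2$ and
$$
Z_0(\pi)=\frac{e^{\lambda V_\pi/2}}{\E\big(e^{\lambda V_\pi/2}\,\big|\,X,W^0_{M^c}\big)}.
$$
The price of fitting the noise is expressed by the function
$$
g(c)=-\log(1-\lambda c)+\frac{\lambda(1-c)}{1-\lambda c}-\lambda=\psi(\lambda c)+\frac{\lambda^2c(1-c)}{1-\lambda c}.
$$

\begin{Theorem}\label{thm:small}
With probability $1-o(1)$, for every $\pi$,
$$
\lambda\sum_{j\in J_0}\cL_j(\pi)\ge k\lambda_tH_0-NKg(t)-2\log Z_0(\pi)-(C\sqrt\delta+o(1))N\lambda H.
$$
\end{Theorem}

\proof
The sum on the left-hand side is $\|U^TY^0\|_2^2-\|U_\pi^TY^0\|_2^2$. Note that $\sqrt{dmN}=N\sqrt K=o(NH)$ by \eqref{eq:sizes}, and that $\sqrt N\|\xi\|_2=o(NH)$. Since $U^TY^0=\xi+U^TW^0$, it follows from \eqref{eq:chi} that
\begin{equation}\label{eq:truth}
\|U^TY^0\|_2^2\ge\|\xi\|_2^2+dm_0-o(NH).
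\end{equation}
Next, write $U_\pi^TY^0=\varphi\xi+U_\pi^TW^0+E_\pi$. The matrix $E_\pi$ depends only on $X$, and $\|E_\pi\|_2\le C\sqrt{\delta NH}$ by \eqref{eq:perm}. Moreover, for every $\pi$, $|\inr{E_\pi,U_\pi^TW^0}|\le2\sqrt{N\log N}\|E_\pi\|_2$. Thus,
\begin{equation}\label{eq:false}
\|U_\pi^TY^0\|_2^2\le V_\pi+C\sqrt\delta NH.
\end{equation}

Set $\zeta=U_{M^c}^TW^0_{M^c}$ and $R=(\Id-\lambda\Gamma_M)^{-1}$, so that $\|R\|\le1/\eps_1$. Given $X$ and $W^0_{M^c}$, the matrix $\varphi\xi+U_\pi^TW^0$ has mean $\varphi\xi+\zeta$, and its columns are independent gaussian vectors with covariance $\Gamma_M$. By \eqref{eq:laplace},
\begin{equation}\label{eq:V}
\lambda V_\pi=2\log Z_0(\pi)+m_0\log\det R+\lambda\inr{\varphi\xi+\zeta,R(\varphi\xi+\zeta)}.
\end{equation}
The last term depends on $\pi$ only through $M$. The following three bounds hold for all $2^N$ choices of $M$.
\begin{description}
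\item{1.} Since $R-(1-\lambda t)^{-1}\Id=\lambda(1-\lambda t)^{-1}R(\Gamma_M-t\,\Id)$, \eqref{eq:subset} gives
$$
\inr{\xi,R\xi}\le(1-\lambda t)^{-1}\|\xi\|_2^2+o(NH).
$$
\item{2.} Given $X$, $\inr{R\xi,\zeta}$ is a centred gaussian variable, and so
$$
|\inr{R\xi,\zeta}|\le2\sqrt N\|\xi\|_2/\eps_1=o(NH).
$$
\item{3.} The columns of $\zeta$ have covariance $\Id-\Gamma_M$, and $\|R(\Id-\Gamma_M)\|\le1$. By \eqref{eq:chi},
$$
\inr{\zeta,R\zeta}\le m_0\,\tr R(\Id-\Gamma_M)+o(NH).
$$
\end{description}
Combining these with \eqref{eq:truth}, \eqref{eq:false} and \eqref{eq:V},
\begin{align*}
\lambda\sum_{j\in J_0}\cL_j(\pi)\ge{}&\lambda\Big(1-\frac{\varphi^2}{1-\lambda t}\Big)\|\xi\|_2^2-m_0\,\tr g(\Gamma_M)\\
&-2\log Z_0(\pi)-(C\sqrt\delta+o(1))N\lambda H.
\end{align*}
The coefficient of $\|\xi\|_2^2$ equals $t\lambda_t$, so by \eqref{eq:xi} the first term is at least $k\lambda_tH_0-o(N\lambda H)$.

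Finally, $g(0)=0$ and $g'(c)=\lambda^2(1-c)/(1-\lambda c)^2\in[0,\lambda^2/\eps_1]$. Hence, by \eqref{eq:gamma},
\begin{align*}
m_0\,\tr g(\Gamma_M)&\le dm\,g(t)+C\eps_1^{-1}\lambda^2m\sqrt d\,(1+d/\sqrt N)\\
&\le NKg(t)+C\eps_1^{-1}\lambda^2N\big(\sqrt K+K\sqrt{d/N}\big),
\end{align*}
and the last term is $o(N\lambda H)$ by \eqref{eq:sizes}.
\endproof

\subsection{The exclusion argument}

For each $l$, there are at most $2^NN^l$ pairs consisting of a set $S$ of cardinality $l$ and a map from $S$ to $\{1,\dots,N\}$. By Lemma~\ref{lem:smallball} and Markov's inequality, with probability at least $1-(N+1)(2/e)^N$, for every $\pi$,
$$
\log Z(\pi,S'')\le|S''|\log N+N.
$$
The restriction of $\pi$ to $S'$ consists of one path for each non-trivial cycle, and closing these paths recovers $\pi$. Thus, at most $2^NN^l$ permutations have $|S'|=l$. Moreover, $Z(\pi,S')$ is a function of $X$ and $(w^j)_{j\in J_1}$, and conditionally on these, $Z_0(\pi)$ has mean one. Therefore $\E Z(\pi,S')Z_0(\pi)=1$, and with the same probability, for every $\pi$,
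$$
\log\big(Z(\pi,S')Z_0(\pi)\big)\le|S'|\log N+N.
$$
Since $|S'|+|S''|=k$, Theorems~\ref{thm:large} and~\ref{thm:small} imply that whenever $t\ge\eta$,
$$
\lambda\cL(\pi)\ge k\lambda_tH-NKg(t)-2k\log N-4N-(C\sqrt\delta+o(1))N\lambda H.
$$
By the convexity of $\psi$, $g(t)=\psi(\lambda t)+t\lambda\theta\le t(\psi(\lambda)+\lambda\theta)$. Hence, by \eqref{eq:legendre} and \eqref{eq:sizes},
$$
k\lambda_tH-NKg(t)\ge k\Big(\lambda H-K\psi(\lambda)+\theta\big((1-\lambda)H-\lambda K\big)\Big)\ge k(1-\eps_1)\Phi(H).
$$
Recall that $2\log N\le(1-2\eps_1)\Phi(H)$ and that $\lambda H\le2\Phi(H)$. It follows that
$$
\lambda\cL(\pi)\ge\big(\eta\eps_1-C\sqrt\delta-o(1)\big)N\Phi(H).
$$
This is positive for a small enough $\delta=\delta(\eps,\eta)$ and large $N$, which completes the proof of Theorem~A.
\endproof

\section{Proof of Theorem B}

Since $\He\ge\Ha$, Theorem~A applies. It suffices to exclude the permutations with $2\le k\le\eta N$, for a constant $\eta$ of our choice.

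Fix a small constant $0<\rho\le1/64$. There are at most $(e/\eta)^{\eta N}$ sets of cardinality $\lfloor\eta N\rfloor$. Hence, by the bound on the norm of a gaussian matrix and by \eqref{eq:chi}, there is $\eta=\eta(\rho)>0$ for which, with probability $1-o(1)$,
\begin{equation}\label{eq:near-event}
\max_{|M|\le\eta N}\|U_M\|^2\le\rho,\qquad\max_{i,i'}|x_i-x_{i'}|^2\le2(1+\rho)d+C\rho^{-1}\log N.
\end{equation}
Let $\Omega$ be the event on which \eqref{eq:near-event} and the first part of \eqref{eq:omega0} hold. It depends only on $X$.

We begin with the small-ball estimate for the quadratic term, written as a bound on its Laplace transform.

\begin{Lemma}\label{lem:near-quadratic}
For every $\pi$ and $0\le a\le1/4$,
$$
\E\exp\Big(-\frac a2\|(X-X_\pi)B\|_2^2\Big)\le e^{-akH}.
$$
\end{Lemma}

\proof
Let $\Pi$ be the matrix of $\pi$. The eigenvalues $\nu_l$ of $(\Id-\Pi)^T(\Id-\Pi)$ belong to $[0,4]$, and their sum is $2k$. By \eqref{eq:laplace}, the expectation equals $\prod_{j,l}(1+a\nu_ls_j)^{-1/2}$. Since $a\nu_l\le1$, one has $1+a\nu_ls_j\ge(1+s_j)^{a\nu_l}$.
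\endproof

The next lemma compares the noise with the quadratic term.

\begin{Lemma}\label{lem:near-noise}
On $\Omega$, for every $\pi$ with $k\le\eta N$ and every $0\le\mu\le1/2$,
\begin{align*}
\log\E\big(e^{-\mu\cL(\pi)/2}\,\big|\,X\big)\le{}&-\frac{(1-\rho)\mu(1-\mu)}2\|(X-X_\pi)B\|_2^2\\
&+(1+C\sqrt\rho)\mu^2kK+o(k\log N).
\end{align*}
\end{Lemma}

\proof
Set $D=P-P_\pi$, so that $\cL(\pi)=\inr{Y,DY}$. By \eqref{eq:laplace}, the left-hand side equals
\begin{equation}\label{eq:near-exact}
-\frac\mu2\inr{XB,(D-\mu D^2)(\Id-\mu^2D^2)^{-1}XB}-\frac m2\log\det(\Id+\mu D).
\end{equation}
The matrix $D^2$ commutes with $P$, and $PDP=PD^2P=PP_\pi^\perp P$. Since $PXB=XB$, the inner product in \eqref{eq:near-exact} is at least $(1-\mu)\|P_\pi^\perp XB\|_2^2$. Now $P_\pi^\perp XB=P_\pi^\perp(X-X_\pi)B$, and the rows of $(X-X_\pi)B$ vanish outside $M$. Thus, by \eqref{eq:near-event},
$$
\|P_\pi^\perp XB\|_2^2\ge(1-\rho)\|(X-X_\pi)B\|_2^2.
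$$
As for the determinant, $\tr D=0$ and $\|D\|\le2\|U-U_\pi\|\le4\sqrt\rho$. Also,
$$
\tr D^2=2\|P_\pi^\perp U\|_2^2\le2\|U-U_\pi\|_2^2\le(2+o(1))\frac kN\big(2(1+\rho)d+C\rho^{-1}\log N\big).
$$
Using $-\log(1+z)\le-z+z^2/(2(1-|z|))$ for $|z|<1$, the second term in \eqref{eq:near-exact} is at most $m\mu^2\,\tr D^2/(4(1-4\sqrt\rho))$. The claim follows because $m=o(N)$.
\endproof

Choose $\mu=H/(2(H+K))$. Then $\mu(1-\mu)H-\mu^2K=\Psi(H)/4$, while $\mu H+\mu^2K\le\Psi(H)$. Combining the two lemmas with Markov's inequality,
$$
Pr\big(\{\cL(\pi)\le0\}\cap\Omega\big)\le\exp\Big(-\frac k4(1-C\sqrt\rho)\Psi(H)+o(k\log N)\Big).
$$
By \eqref{eq:phipsi}, $\Psi(H)\ge4(1+\eps)\log N$. If $\rho=\rho(\eps)$ is small enough, the probability is therefore at most $N^{-(1+\eps/2)k}$ for large $N$. At most $N^k$ permutations move exactly $k$ points, and $\sum_{k\ge2}N^{-\eps k/2}=o(1)$. Theorem~B follows.
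\endproof

\section{Minimax lower bounds}\label{sec:minimax}

A \emph{procedure} is any function $\tilde\pi$ of $(X,Y)$, and it may use the value of $\sigma$. In this section $\pi_0$ is uniformly distributed, so each bound also holds for the worst choice of $\pi_0$.

\vskip0.4cm
\noindent{\bf Theorem C.} Fix $0<\eps<1$ and assume \eqref{eq:standing}.
\begin{enumerate}
\item For every $B$ and every procedure, even one that depends on $B$,
\begin{align*}
\E\,\dist(\tilde\pi,\pi_0)&\ge(\eps-o(1))N&&\mbox{if }H(B)\le2(1-\eps)\log N,\\
Pr(\tilde\pi=\pi_0)&=o(1)&&\mbox{if }H(B)\le4(1-\eps)\log N.
\end{align*}
\item For every procedure there is $B$ with $H(B)\ge(1-\eps)\Ha$ for which
$$
\E\,\dist(\tilde\pi,\pi_0)\ge(\eps/2-o(1))N,
$$
and there is $B$ with $H(B)\ge(1-\eps)\He$ for which $Pr(\tilde\pi=\pi_0)=o(1)$.
\end{enumerate}
\vskip0.2cm

The first part is close to results in \cite{DCK,WWXY,ZSL}. We include a proof because it is needed for arbitrary singular values. The second part identifies the cost of not knowing $B$.

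The bounds on $\E\,\dist$ rely on Fano's argument. Given $\tilde\pi$, one can describe $\pi_0$ by the set on which the two differ and by its values on that set. Hence, writing $I$ for the mutual information,
\begin{equation}\label{eq:fano}
\log N!-I(\pi_0;X,Y)\le N\log2+\log N\cdot\E\,\dist(\tilde\pi,\pi_0).
\end{equation}

For exact recovery, the best procedure maximizes the likelihood of $\pi$, averaged over $B$ when $B$ is random. It fails whenever composing $\pi_0$ with a transposition strictly increases that likelihood. Call such a transposition \emph{favourable}. By symmetry, one may take $\pi_0$ to be the identity when estimating the probability that one exists.

The next lemma, proved by a truncated second moment argument, shows that one atypical pair can be planted in a gaussian sample without being noticed.

\begin{Lemma}\label{lem:plant}
Fix $\eps>0$. Let $\gamma$ be the standard gaussian measure on $\R^n$, and let $\nu=N(0,\Sigma)$ satisfy $\|\Sigma\|\le4$ and ${\rm KL}(\nu\|\gamma)\le2(1-\eps)\log N$. Given independent $z_1,\dots,z_N$ with law $\gamma$, choose a uniformly random pair $i<i'$. Keep $(z_i+z_{i'})/\sqrt2$, and replace $(z_i-z_{i'})/\sqrt2$ by an independent vector with law $\nu$. Then the total variation distance between the laws of the original and modified samples is $o(1)$, uniformly in $n$ and $\Sigma$.
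\end{Lemma}

\proof
The modified pair has the symmetric density $f(z,z')=\frac{d\nu}{d\gamma}((z-z')/\sqrt2)$ with respect to $\gamma\otimes\gamma$. The density $\Lambda$ of the modified sample is the average of $f(z_i,z_{i'})$ over all pairs.

Let $f_1(z)=\int f(z,z')d\gamma(z')$, which is the density of $N(0,(\Id+\Sigma)/2)$ with respect to $\gamma$. Recall that
$$
2\,{\rm KL}(\nu\|\gamma)=\tr(\Sigma-\Id)-\log\det\Sigma
$$
is convex in $\Sigma$. Thus, under the law of the modified pair, $\log f$ has mean at most $2(1-\eps)\log N$, and $\log f_1$ has mean at most $(1-\eps)\log N$. Both have variance at most $\|\Sigma-\Id\|_2^2/2\le C\log N$, because $(a-1)^2\le32(a-1-\log a)$ for $0<a\le4$.

Let $\tilde f$ be equal to $f$ when $f\le N^{2-\eps}$ and $f_1(z),f_1(z')\le N^{1-\eps/2}$, and to $0$ otherwise. Let $\tilde\Lambda\le\Lambda$ be the corresponding average. By Chebyshev's inequality, $\E\tilde\Lambda=1-o(1)$. Disjoint pairs are independent, and so
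$$
{\rm Var}(\tilde\Lambda)\le\frac C{N^2}\E\tilde f^2+\frac CN\E\big(\E(\tilde f|z)\big)^2\le CN^{-\eps}+CN^{-\eps/2}.
$$
Therefore, $\E|\Lambda-1|=o(1)$.
\endproof

\vskip0.2cm
\noindent{\bf A known matrix.} Each $y_i$ has covariance $\Id+B^TB$, and given $(X,\pi_0)$, the $y_i$ are independent gaussian vectors with covariance $\Id$. Comparing entropies,
$$
I(\pi_0;X,Y)=I(\pi_0;Y|X)\le NH/2,
$$
and the first claim of part~1 follows from \eqref{eq:fano}.

The second claim is trivial for $B=0$, so assume that $B\ne0$. For a pair $i<i'$ set
\begin{equation}\label{eq:differences}
x=\frac{x_i-x_{i'}}{\sqrt2},\qquad w=\frac{w_i-w_{i'}}{\sqrt2},\qquad y=xB+w.
\end{equation}
The transposition of $i$ and $i'$ is favourable if and only if $\inr{xB,y}<0$.

Let $\nu$ be the law of $(x,w)$ under which $x\sim N(0,(\Id+BB^T)^{-1})$ and $y\sim N(0,\Id)$ are independent. Its covariance has norm at most $3$, and
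$$
\frac{d\nu}{d\gamma}=\exp\big(H/2-\inr{xB,y}\big).
$$
Thus ${\rm KL}(\nu\|\gamma)=H/2\le2(1-\eps)\log N$, and under $\nu$ the transposition is favourable with probability $1/2$.

Fix an integer $l$ and consider $l$ disjoint blocks of $\lfloor N/l\rfloor$ rows. By Lemma~\ref{lem:plant}, each block contains a favourable transposition with probability at least $1/2-o(1)$. The blocks are independent, so $Pr(\tilde\pi=\pi_0)\le2^{-l}+o(1)$. As $l$ is arbitrary, part~1 follows.

\vskip0.4cm
\noindent{\bf An unknown matrix.} Passing to subsequences, one may assume that either $K=o(\log N)$, or $K/\log N$ is bounded away from zero. In the first case $\Ha=(2+o(1))\log N$ and $\He=(4+o(1))\log N$, and part~2 follows from part~1.

Consider the second case, in which $\He=O(K)$. Let $H^*$ be $\Ha$ or $\He$, according to the claim being proved, and set $h=(1-\eps/2)H^*$. Draw $B$ at random, with independent $N(0,b^2)$ entries, where $b^2=h/(dm)$. With probability $1-o(1)$,
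$$
\|B\|_2^2=(1+o(1))h,\qquad\|B\|^2\le Cb^2(d+m)=C\,\frac hK\cdot\frac{d+m}N=o(1).
$$
On this event $H(B)=(1+o(1))h\ge(1-\eps)H^*$. It is therefore enough to prove the two bounds on average over $B$.

Each entry of $Y$ has variance $1+db^2$. Given $(X,\pi_0)$, the columns of $Y$ are independent gaussian vectors with covariance $\Id+b^2X_{\pi_0}X_{\pi_0}^T$. Setting $\Phi_0(z)=z-\log(1+z)$,
$$
I(\pi_0;X,Y)\le\frac m2\Big(Ndb^2-\E\log\det(\Id+b^2X^TX)\Big)=\frac m2\,\E\,\tr\Phi_0(b^2X^TX).
$$
The function $\Phi_0$ is increasing and satisfies $\Phi_0(az)\le a^2\Phi_0(z)$ for $a\ge1$. Hence,
$$
I(\pi_0;X,Y)\le\frac{dm}2\Phi_0(h/K)\,\E\max\{1,\|X\|^4/N^2\}=(1+o(1))\frac N2\Phi(h).
$$
If $H^*=\Ha$ then $\Phi(h)\le2(1-\eps/2)\log N$, and \eqref{eq:fano} gives the first claim of part~2.

Now let $H^*=\He$. Then $\Psi(h)\le4(1-\eps/2)\log N$ and $\Psi(h)\to\infty$. The averaged likelihood of $\pi$ is proportional to
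$$
\exp\Big(\tfrac12\|(X^TX+b^{-2}\Id)^{-1/2}X_\pi^TY\|_2^2\Big).
$$
For a pair $i<i'$, let $x,y$ be as in \eqref{eq:differences}. Let $X',W',Y'$ be the matrices with $N-1$ rows obtained by replacing rows $i$ and $i'$ with their sum divided by $\sqrt2$. Then $X^TY=X'^TY'+x^Ty$, and the transposition changes the sign of the second term. By the Sherman--Morrison formula, it is favourable if and only if
\begin{equation}\label{eq:favourable}
\inr{x\tilde B,y}<0,\qquad\mbox{where}\quad\tilde B=R'X'^TY',\quad R'=(X'^TX'+b^{-2}\Id)^{-1}.
\end{equation}

Set $N'=\lceil N/\log N\rceil$, let $X_1,W_1$ consist of the first $N-N'$ rows of $X,W$, and put
$$
B_1=B+N^{-1}X_1^TW_1,\qquad\vartheta=(1+\eps/8)\frac h{h+K}.
$$
Given $X_1$, the columns of $B_1$ are independent gaussian vectors with covariance $b^2\Id+N^{-2}X_1^TX_1$. Thus, with probability $1-o(1)$, $\|B_1\|_2^2=(1+o(1))(h+K)$ and $\|B_1\|=o(1)$.

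Condition on such $(B,X_1,W_1)$. Let $\nu$ be the law of $(x,w)$ under which $x$ is standard gaussian and $w=-\vartheta xB_1+w'$, for an independent standard gaussian vector $w'$. For large $N$, its covariance has norm at most $4$, and
$$
{\rm KL}(\nu\|\gamma)=\frac{\vartheta^2}2\|B_1\|_2^2=(1+o(1))(1+\eps/8)^2\frac{\Psi(h)}2\le2(1-\eps/6)\log N'.
$$
Apply Lemma~\ref{lem:plant} to the last $N'$ rows. It remains to show that in the modified sample, the planted pair satisfies \eqref{eq:favourable} with probability $1-o(1)$.

The modification does not change the joint law of $(B,X',W')$. Put $\alpha=Nb^2/(1+Nb^2)$. With probability $1-o(1)$, both $R'X'^TX'$ and $NR'$ are equal to $\alpha(\Id+o(1))$ in the operator norm. Also,
$$
N^{-2}\,\E\|X'^TW'-X_1^TW_1\|_2^2\le KN'/N=o(K).
$$
Since $\tilde B=R'X'^TX'B+R'X'^TW'$, it follows that $\|\tilde B-\alpha B_1\|_2=o(\alpha\sqrt{h+K})$ in probability. Consequently,
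$$
\|\tilde B\|_2^2=(1+o(1))\alpha^2(h+K),\qquad\vartheta\inr{\tilde B,B_1}=(1+\eps/8+o(1))\alpha h.
$$
Given $(B,X')$, the variable $\inr{R'X'^TW',B}$ is a centred gaussian with variance $O(\alpha^2h/N)$. Hence $\inr{\tilde B,B}=(1+o(1))\alpha h$.

Finally, $y=x(B-\vartheta B_1)+w'$. Conditionally on everything except $(x,w')$, the variable $\inr{x\tilde B,y}$ has mean
$$
\inr{\tilde B,B-\vartheta B_1}=-(\eps/8+o(1))\alpha h,
$$
and variance at most $(1+2\|B-\vartheta B_1\|^2)\|\tilde B\|_2^2\le2\alpha^2(h+K)$. As $h^2/(h+K)\to\infty$, Chebyshev's inequality gives \eqref{eq:favourable}. This completes the proof of Theorem~C.
\endproof

\section{Examples}\label{sec:examples}

We give two applications. The first is the conjecture of \cite{LWX}, and the second is a problem in which $B$ is an unknown rotation.

\subsection{Equal singular values}

Let $m\le d=o(N)$ and assume that $B^TB=s\sigma^2\Id$, so that each response has signal-to-noise ratio $s$. Then $H=m\log(1+s)$. Theorems~A and~B, together with the first part of Theorem~C, give the following.

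\begin{Corollary}
If $dm=o(N\log N)$, the thresholds for exact and almost exact recovery are
$$
1+s=N^{(4+o(1))/m}\qquad\mbox{and}\qquad1+s=N^{(2+o(1))/m},
$$
and ERM attains both.
\end{Corollary}

The assumption on $dm$ holds automatically when $m=O(\log N)$. Some assumption on the singular values is needed for this form of the result. If $B$ has rank one then $H=\log(1+\|B\|_2^2/\sigma^2)$, and the additional responses do not help.

The meaning of `$m$ not too large' can now be made precise. When $m=o(d)$, the random matrices used in the second part of Theorem~C have singular values that are equal up to a factor $1+o(1)$. Even for such matrices, the exponents $4/m$ and $2/m$ are no longer correct once $dm$ is of order $N\log N$. The minimax thresholds for $H$ are collected below, up to factors $1+o(1)$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$dm/(N\log N)$ & almost exact recovery & exact recovery\\
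\hline
$\to0$ & $2\log N$ & $4\log N$\\
\hline
$\to\kappa\in(0,\infty)$ & $\tau\log N$, with $\tau-\kappa\log(1+\tau/\kappa)=2$ & $(2+2\sqrt{1+\kappa})\log N$\\
\hline
$\to\infty$ & $2\sqrt{dm\log N/N}$ & $2\sqrt{dm\log N/N}$\\
\hline
\end{tabular}
\end{center}

\subsection{Matching from Gram matrices}

Let $m=d$ and $y_i=x_{\pi_0(i)}O+\sigma w_i$, for an unknown orthogonal matrix $O$. ERM maximizes $\tr(P_\pi YY^T)$, which depends on the data only through $XX^T$ and $YY^T$. It therefore applies to the dot-product model of Wang, Wu, Xu and Yolou \cite{WWXY}, in which only these two matrices are observed.

For $d=o(\log N)$, it was shown in \cite{WWXY} that the thresholds are the same as when the points themselves are observed, and in that range their estimates are finer than ours. Higher dimensions were studied in \cite{EGMM,NSX}. To our knowledge, the sufficient conditions obtained there do not identify the constant. Since $H=d\log(1+\sigma^{-2})$ and $K=d^2/N$, we obtain the following.

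\begin{Corollary}
If $d=o(\sqrt{N\log N})$, the thresholds for exact and almost exact recovery of $\pi_0$ from $XX^T$ and $YY^T$ are
$$
d\log(1+\sigma^{-2})=(4+o(1))\log N\quad\mbox{and}\quad d\log(1+\sigma^{-2})=(2+o(1))\log N.
$$
\end{Corollary}

When $d/\sqrt{N\log N}\to\infty$ and $d=o(N)$, Theorem~B gives exact recovery as soon as $\sigma^{-4}\ge(4+\eps)\log N/N$. The correlation between corresponding entries of the Gram matrices is $1/(1+\sigma^2)$, so this condition agrees with the sharp threshold for matching two correlated gaussian Wigner matrices \cite{Gan,WXY}. We have not proved that it is necessary in this example, because the second part of Theorem~C does not restrict $B$ to be orthogonal.

\end{document}
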